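\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\M}{\mathfrak M}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\core}{core}

\begin{document}

\title{Special Fiber Rings beyond Sally's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we show that Sally's conjecture on the depth of tangent cones has no analogue in the next case, even for normal singularities. Let $(R,\m)$ be a Noetherian local ring with infinite residue field $k$. An ideal $J\subset I$ is a \emph{reduction} of $I$ if $I^{r+1}=JI^r$ for some $r$, and the least such $r$ is the \emph{reduction number} $r_J(I)$. Minimal reductions are obtained by lifting linear systems of parameters of the \emph{special fiber ring} $\F(I)=\bigoplus I^i/\m I^i$, and $r_J(I)$ is the top degree of the corresponding Artinian quotient.

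Statements about all reductions of an ideal therefore tend to depend on its special fiber ring. The \emph{core} of $I$, the intersection of its reductions, is a case in point. For an $\m$-primary ideal in a Cohen--Macaulay ring of positive dimension one has
\begin{equation}\label{coreformula}
\core(I)=J^{i+1}:I^i \qquad\text{for } i\geq r_J(I)
\end{equation}
if $k$ has characteristic zero \cite{HT,PU}. Fouli, Polini and Ulrich proved \eqref{coreformula} in every characteristic, provided $k$ is perfect and $\F(I)$ has embedding dimension at most one at its minimal primes of maximal dimension \cite[3.3]{FPU}. One is led to ask how much the Cohen--Macaulay property of $R$ says about $\F(I)$.

The basic case is $I=\m$, where the special fiber ring is the \emph{tangent cone} $G=\gr_\m(R)$. Write $d$ for the dimension of $R$, $e$ for its multiplicity, and $h=\mu(\m)-d$ for its embedding codimension. If $R$ is Cohen--Macaulay then $e\geq h+1$ \cite{Ab}, and $e-h-1$ is the length of $\m^2/J\m$ for any minimal reduction $J$. The following results are classical:

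\begin{theorem}\label{known}
Let $R$ be a local Cohen--Macaulay ring with infinite residue field.
\begin{itemize}
\item[(a)] If $e=h+1$, or more generally if $r_J(\m)\leq 2$ for some minimal reduction $J$, then $G$ is Cohen--Macaulay.
\item[(b)] If $e=h+2$, then $\depth G\geq d-1$.
\end{itemize}
\end{theorem}

Part (a) is due to Sally \cite{S1,S2}. Part (b) is her conjecture from \cite{S4}, proved by Rossi and Valla \cite{RV1} and by Wang \cite{Wa}. It has since been extended to other ideals, see for instance \cite{CPV,PX,RV3}.

For $e=h+3$, Sally showed that $G$ is Cohen--Macaulay if $R$ is Gorenstein \cite{S3}, and Rossi and Valla showed that $\depth G\geq d-1$ if the type of $R$ is less than $h$ \cite{RV2}. An example of Wang, recorded in \cite{CPR}, has $e=h+3$ and $\depth G=d-2$. This left the question whether $e=h+3$ always forces $\depth G\geq d-2$, and more generally whether $d-\depth G$ can be bounded in terms of $e-h$; see \cite{RV2,RV3,OR} for this circle of problems. As far as we know both questions have remained open. We answer them in the negative:

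\begin{theorem}\label{main}
Let $k$ be an infinite perfect field of any characteristic, and let $d,t$ be integers with $0\leq t\leq d-2$. There is a normal Cohen--Macaulay local domain $R$ of dimension $d$, essentially of finite type over $k$ and with residue field $k$, such that
\[
e=h+3=2(d-t)+2 \qquad\text{and}\qquad \depth G=t .
\]
Moreover $G$ has embedding dimension one at every minimal prime of dimension $d$.
\end{theorem}

Thus the tangent cone can have depth zero in every dimension $d\geq 2$ as soon as $e=h+3$. By the last assertion these rings satisfy the hypothesis of \cite[3.3]{FPU}. Hence that hypothesis, while strong enough to determine the core, gives no control of the depth.

The other consequences of Theorem~\ref{known} end just as abruptly. The number $r_J(\m)$ is independent of $J$ when $\depth G\geq d-1$ \cite{Hu,Tr}, hence when $e\leq h+2$, although reduction numbers are known to vary in general \cite{Hu,Ma}. We show that for normal surface singularities with $e=h+3$ the variation is unbounded (Theorem~\ref{rednumbers}). We also obtain Gorenstein rings of every dimension $d\ge2$ with $e=h+6$ and $\depth G=0$ (Corollary~\ref{gorenstein}). Finally we consider the first case beyond Theorem~\ref{known}(a), where tangent cones of small depth were found by Ozeki and Rossi \cite{OR}. We prove that \emph{every} linearly presented module is a direct summand of the tangent cone of a Cohen--Macaulay ring with $r_J(\m)\leq 3$ (Theorem~\ref{universal}).

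The proofs proceed as follows. We start from a Cohen--Macaulay graded algebra $T$ that is generated in degrees at most two over a linear Noether normalization. If $A$ is the subalgebra generated by $T_1$, then the tangent cone of $T$ is the trivial extension
\[
G\simeq A\ltimes (T/A)(1)
\]
(Proposition~\ref{splitting}). A gluing construction lets us prescribe $T/A$ while $e-h$ stays fixed (Lemma~\ref{gluing}). The module of depth zero that we use is modeled on the three-generated ideals of large projective dimension of Burch and Kohn \cite{Bu,Ko}, in the form given by McCullough \cite{Mc}. The resulting algebra $T$ is not reduced. However, its tangent cone does not change when the multiplication is perturbed in high order, and we perturb it until it becomes normal (Theorem~\ref{normal}). This step uses an elementary form of the approximation technique of \cite{El} and a local Bertini argument in the manner of \cite{Fl}.

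\section{A Splitting Formula for Tangent Cones}

In this section we compute the tangent cones of the algebras used later. Throughout the paper $k$ is an infinite field, $S$ is a standard graded polynomial ring over $k$ in $d\geq1$ variables, and $\n$ is its homogeneous maximal ideal. All algebras are commutative.

We call a graded $S$-algebra $T$ \emph{short} if it has a finite $S$-basis consisting of $1$ and of homogeneous elements of degrees one and two. A \emph{perturbation} of $T$ is an $S$-algebra $T'$ with the same underlying $S$-module and the same identity, whose multiplication is congruent to that of $T$ modulo $\n^6T$. In particular $T$ is a perturbation of itself.

\begin{proposition}\label{splitting}
Let $T$ be a short $S$-algebra, $A=k[T_1]\subset T$, and $T'$ a perturbation of $T$. Then $\M=T_{\geq1}$ is a maximal ideal of $T'$, the ring $T'_\M$ is Cohen--Macaulay of dimension $d$, and its tangent cone is
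\[
G\simeq A\ltimes (T/A)(1).
\]
\end{proposition}

\begin{proof}
Write $*$ for the multiplication of $T'$. The coordinates of an element of $T_i$ with respect to a homogeneous basis have degree at least $i-2$. Hence
\begin{equation}\label{close}
u*v-uv\in T_{\geq i+j+2}\qquad\text{for } u\in T_{\geq i},\ v\in T_{\geq j}.
\end{equation}
In particular $\M$ is an ideal of $T'$, with residue field $k$. The ring $T'_\M$ is flat over $S_\n$ with Artinian fiber, so it is Cohen--Macaulay of dimension $d$.

We claim that the powers of $\M$ in $T'$ are
\begin{equation}\label{powers}
\M^i=A_i\oplus T_{\geq i+1}\qquad (i\geq 1).
\end{equation}
As $T$ is short we have $T_{\geq i+1}=\n^{i-1}T_{\geq2}\subset \M^i$. On the other hand, \eqref{close} shows that $\M^i\subset T_{\geq i}$ and that the degree $i$ components of the elements of $\M^i$ form the space $(T_1)^i=A_i$. This proves \eqref{powers}.

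It follows that $G_i=A_i\oplus T_{i+1}/A_{i+1}$ for all $i\geq0$. Let $\alpha\in A_i$, $u\in T_{i+1}$, $\alpha'\in A_j$ and $u'\in T_{j+1}$. By \eqref{close},
\[
(\alpha+u)*(\alpha'+u')\equiv \alpha\alpha'+(\alpha u'+\alpha'u) \pmod{T_{\geq i+j+2}},
\]
and $T_{\geq i+j+2}\subset\M^{i+j+1}$. This is the multiplication of the trivial extension.
\end{proof}

The dimension, multiplicity and embedding codimension of a local ring, as well as the reduction numbers of its maximal ideal, are determined by the tangent cone. We record them in the present situation.

\begin{corollary}\label{invariants}
Let $T$ and $A$ be as above, and let $(R,\m)$ be any Noetherian local ring with tangent cone $G= A\ltimes(T/A)(1)$.
\begin{itemize}
\item[(a)] One has $e=\rank_S T$ and $e-h-1=\dim_k [A/\n A]_2$.
\item[(b)] If $A\neq T$, then $\depth G=\depth_S T/A$.
\item[(c)] Let $\ell=\ell_1,\ldots,\ell_d$ be elements of $A_1$ such that $A/\ell A$ is Artinian with top degree $r\geq1$. Then any lifts of $\ell$ to $\m$ generate a minimal reduction $J$ with $r_J(\m)=r$.
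\end{itemize}
\end{corollary}

\begin{proof}
The ring $S$ is a linear Noether normalization of $G$, so
\[
e=\rank_S A+\rank_S T/A=\rank_S T.
\]
Suppose a homogeneous basis of $T$ has $c_i$ elements of degree $i$, and set $w=\dim_k[A/\n A]_2$. Since $S_1T_1\subset A_2$ we have $\dim_k T_2/A_2=c_2-w$. Hence $h=c_1+c_2-w$, whereas $e=1+c_1+c_2$. This proves (a).

As $T$ is free over $S$, one has $\depth A\geq\min\{d,\depth T/A+1\}\geq\depth T/A$, which gives (b).

In (c), the sequence $\ell$ is a system of parameters of $T$, hence is $T$-regular. Therefore $T/\ell T$ has the same Hilbert series as $T/\n T$ and vanishes in degrees greater than two. Thus the second summand of
\[
G/\ell G=A/\ell A\oplus \bigl(T/(A+\ell T)\bigr)(1)
\]
vanishes in degrees greater than one, and $G/\ell G$ has top degree $r$.
\end{proof}

We now construct short algebras. The input consists of
\begin{itemize}
\item the standard graded ring $P=S[x,y_1,\ldots,y_c]/(y_1,\ldots,y_c)^2$;
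\item a quadratic form $f\in S[x]$ that is monic of degree two in $x$;
\item a nonzero finite-dimensional $k$-algebra $E$, placed in degree zero, and a homogeneous map of $S$-algebras $\varphi\colon P\to B=S\otimes_kE$.
\end{itemize}
Write $C=\varphi(P)$, and let $F\subset P$ be the free $S$-module with basis $1,x,y_i,xy_i$ for $1\leq i\leq c$.

Let $\eps$ be a symbol of degree two. We give $P\oplus B\eps$ the multiplication
\[
(p+b\eps)(p'+b'\eps)=pp'+\bigl(\varphi(p)b'+\varphi(p')b+\varphi(f)bb'\bigr)\eps .
\]
This makes it a graded $S$-algebra, namely the fiber product over $B$ of $P$ and $B[\eps]/(\eps^2-\varphi(f)\eps)$, where $\eps\mapsto0$. The set
\[
N=\{fp-\varphi(p)\eps \mid p\in P\}
\]
is a homogeneous $P$-submodule and is annihilated by $B\eps$. Hence it is an ideal, and we define
\[
T=T(\varphi,f)=(P\oplus B\eps)/N .
\]

\begin{lemma}\label{gluing}
The algebra $T=T(\varphi,f)$ is short. Let $A=k[T_1]$.
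\begin{itemize}
\item[(a)] As graded $S$-modules, $T=F\oplus B\eps$ and $A=F\oplus C\eps$. As an algebra, $A=P/f\ker\varphi$.
\item[(b)] As a graded $S$-module, the tangent cone of $T$ at $T_{\geq1}$ is
\[
G\simeq F\oplus C(-2)\oplus (B/C)(-1).
\]
\item[(c)] One has $e=2c+2+\dim_kE$ and $e-h=c+2$.
\item[(d)] If $\p$ is a prime of $S$ such that $\varphi(f)$ is a unit in $B\otimes_Sk(\p)$, then
\[
T\otimes_Sk(\p)\simeq (P/fP\times B)\otimes_Sk(\p)
\]
as $k(\p)$-algebras.
\end{itemize}
\end{lemma}

\begin{proof}
Since $f$ is monic in $x$, it is $P$-regular and $P=F\oplus fP$. Hence $P\oplus B\eps=F\oplus B\eps\oplus N$. Thus $T=F\oplus B\eps$ is short and $T_1=P_1$, so that $A$ is the image of $P$. For $p_0\in F$ and $p\in P$, the image of $p_0+fp$ is $p_0+\varphi(p)\eps$. This proves (a), and (b) follows from Proposition~\ref{splitting}.

As $C_0=k$, the elements $xy_1,\ldots,xy_c,\eps$ form a basis of $[A/\n A]_2$. Now (c) follows from Corollary~\ref{invariants}(a).

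For (d), consider the map of $S$-algebras
\[
T\longrightarrow P/fP\times B,\qquad p+b\eps\longmapsto\bigl(p,\ \varphi(p)+\varphi(f)b\bigr).
\]
With respect to the decomposition $T=F\oplus B\eps$ it is block triangular. The diagonal blocks are the isomorphism $F\to P/fP$ and multiplication by $\varphi(f)$ on $B$.
\end{proof}

Notice that $e-h$ depends only on $P$, whereas the depth of $G$ is governed by $B/C$.

\section{The Main Theorem}

In this section we prove Theorem~\ref{main}. The tangent cone comes from Lemma~\ref{gluing}. To realize it on a normal domain we need two lemmas.

An algebra over a ring $D$ is called \emph{triangular} if it has the form
\[
D[X_1,\ldots,X_m]/(F_1,\ldots,F_m),
\]
where each $F_i\in D[X_1,\ldots,X_i]$ is monic of positive degree in $X_i$.

\begin{lemma}\label{deform}
Let $U$ be an $S$-algebra with a finite basis $v_1=1,v_2,\ldots,v_s$. Let $0\neq\Delta\in S$, and assume that $U_\Delta$ is a triangular $S_\Delta$-algebra on $m$ generators. Set $S'=S[\tau_1,\ldots,\tau_m]$. Then the module $U\otimes_SS'$ carries an $S'$-algebra structure $U'$ with the same identity such that
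\begin{itemize}
\item[(a)] the multiplications of $U'$ and $U\otimes_SS'$ are congruent modulo $\Delta^6$;
\item[(b)] $U'_\Delta$ is a regular ring.
\end{itemize}
\end{lemma}

\begin{proof}
Write $U_\Delta=S_\Delta[X]/(F_1,\ldots,F_m)$ as in the definition. For $M\geq0$ set
\[
W_M=S'_\Delta[X]/(F_1-\Delta^M\tau_1,\ldots,F_m-\Delta^M\tau_m).
\]
Eliminating the $\tau_i$ gives $W_M\simeq S_\Delta[X]$, a regular ring.

The monomials $X^\alpha$ with $\alpha_i<\deg_{X_i}F_i$ form a basis of $U_\Delta$ over $S_\Delta$ and of $W_M$ over $S'_\Delta$. Express each $v_j$ in terms of these monomials. The same expressions define a basis of $W_M$ whose first element is $1$.

With respect to this basis, the structure constants of $W_0$ are polynomials in the $\tau_i$ over $S_\Delta$, and their constant terms are the structure constants of $U$. Those of $W_M$ are obtained by substituting $\Delta^M\tau_i$ for $\tau_i$. Hence for $M\gg0$ they lie in $S'$ and are congruent to those of $U$ modulo $\Delta^6S'$. We take $U'$ to be the $S'$-span of the basis in $W_M$, so that $U'_\Delta=W_M$.
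\end{proof}

\begin{lemma}\label{bertini}
Assume that $k$ is perfect. Let $(R,\m)$ be a normal Cohen--Macaulay local domain of dimension at least three, essentially of finite type over $k$ and with residue field $k$. Let $\tau$ be a linear form that is regular on $\gr_\m(R)$. Then there is $g\in\m$ such that $R/(g)$ is a normal Cohen--Macaulay domain with tangent cone $\gr_\m(R)/(\tau)$.
\end{lemma}

\begin{proof}
Write $R$ as the localization of a normal affine domain $D=k[x_1,\ldots,x_s]$ at the maximal ideal $\m=(x_1,\ldots,x_s)$. Let $L\subset D$ be the $k$-span of a lift of $\tau$ and of all monomials of degrees two and three in the $x_i$. Since $x_j=x_i^2x_j/x_i^2$, the linear system $L$ defines an unramified morphism from $\operatorname{Spec}D\setminus\{\m\}$ to projective space.

Let $g$ be a general element of $L$. Bertini's theorem for unramified morphisms holds in every characteristic \cite[6.11]{Jo}. It says that $D/(g)$ is smooth at every point other than $\m$ at which $D$ is smooth. Furthermore $g$ vanishes on no positive-dimensional component of the singular locus of $D$, and this locus has dimension at most $\dim R-2$. Hence the singular locus of $D/(g)$ has dimension at most $\dim R-3$. Being Cohen--Macaulay, $R/(g)$ is normal by Serre's criterion.

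The leading form of $g$ is a nonzero multiple of $\tau$. As $\tau$ is regular, the tangent cone of $R/(g)$ is $\gr_\m(R)/(\tau)$.
\end{proof}

\begin{theorem}\label{normal}
Assume that $k$ is perfect and $d\geq2$. Let $T$ be a short $S$-algebra and let $G$ be its tangent cone at $T_{\geq1}$. Suppose there is $0\neq\Delta\in\n$ such that
\begin{itemize}
\item[(i)] $T_\Delta$ is a triangular $S_\Delta$-algebra;
\item[(ii)] for every minimal prime $\p$ of $\Delta S$, the $k(\p)$-algebra $T\otimes_Sk(\p)$ is generated by one element.
\end{itemize}
Then $G$ is the tangent cone of a normal Cohen--Macaulay local domain, essentially of finite type over $k$ and with residue field $k$.
\end{theorem}

\begin{proof}
We first remove the singularities away from $V(\Delta)$. Lemma~\ref{deform}, applied to $T$ and $\Delta$, gives an algebra $U$ over $S'=S[\tau_1,\ldots,\tau_m]$ such that $U_\Delta$ is regular and $U$ is congruent to $T\otimes_SS'$ modulo $\Delta^6$.

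Next we treat the generic points of $V(\Delta)$. Localize $S$ at the complement of the union of the minimal primes of $\Delta S$, apply the Chinese Remainder Theorem, and clear denominators. By (ii) this yields one element $\theta\in T$ that generates $T\otimes_Sk(\p)$ for each of these primes $\p$. By the congruence, $\theta$ also generates each $U\otimes_{S'}k(\p S')$.

Let $s=\rank_S T$, and let $\delta\in S'$ be the determinant of $1,\theta,\ldots,\theta^{s-1}$ with respect to a basis, the powers being taken in $U$. Set $\Gamma=\tau_1\delta$. This element lies in the homogeneous maximal ideal of $S'$ and has no common factor with $\Delta$. Moreover $U_\Gamma$ has the basis $1,\theta,\ldots,\theta^{s-1}$, so it is triangular. Applying Lemma~\ref{deform} to $U$ and $\Gamma$, we obtain an algebra $V$ over $S''=S'[\tau_{m+1}]$ such that $V_\Gamma$ is regular and
\begin{equation}\label{congruent}
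V/\Gamma^6V\simeq U[\tau_{m+1}]/(\Gamma^6).
\end{equation}

We claim that $V$ is normal. It is Cohen--Macaulay, being finite and free over $S''$. Let $\q$ be a prime of $V$ of height one; its contraction to $S''$ has height one as well. If $\Gamma\notin\q$ then $V_\q$ is regular. If $\Gamma\in\q$, then $\Delta\notin\q$ because $\Delta$ and $\Gamma$ are coprime. Hence the prime $\q'$ of $U[\tau_{m+1}]$ corresponding to $\q$ under \eqref{congruent} has a regular local ring of dimension one. Since $\Gamma^6$ lies in the squares of $\q$ and of $\q'$, the two local rings have the same embedding dimension. Thus $V_\q$ is regular, and the claim follows.

By construction $V$ is a perturbation of the short $S''$-algebra $T[\tau_1,\ldots,\tau_{m+1}]$. According to Proposition~\ref{splitting}, it has a localization with residue field $k$ and tangent cone $G[\tau_1,\ldots,\tau_{m+1}]$. This localization is a normal Cohen--Macaulay domain. As $d\geq2$, we may apply Lemma~\ref{bertini} to the variables $\tau_i$, one at a time.
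\end{proof}

We apply this to the following family. Let $n\geq1$, let $z,b_0$ be two distinct variables of $S$, and let $b_1,\ldots,b_{n-1}$ be linear forms in $S$, possibly zero. In the construction preceding Lemma~\ref{gluing} take $c=1$, write $y=y_1$, and set
\begin{equation}\label{family}
E=k[\xi]/(\xi^{2n}),\qquad \varphi(x)=z\xi,\qquad \varphi(y)=\beta=\sum_{i=0}^{n-1}b_i\xi^{n+i}.
\end{equation}
The map $\varphi$ is well defined because $\beta^2=0$. Fix $\gamma\in k\setminus\{0,1\}$ and put
\begin{equation}\label{quadric}
f=(x-\sigma)(x-\gamma\sigma),\qquad \sigma=z+b_0 .
\end{equation}

\begin{proposition}\label{realized}
Assume that $k$ is perfect, and let $G$ be the tangent cone of the algebra $T(\varphi,f)$ given by \eqref{family} and \eqref{quadric}. Then $G$ is the tangent cone of a normal Cohen--Macaulay local domain, essentially of finite type over $k$ and with residue field $k$, that satisfies $e=h+3=2n+4$. Moreover $G$ has embedding dimension one at every minimal prime of dimension $d$.
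\end{proposition}

\begin{proof}
The values of $e$ and $h$ are given by Lemma~\ref{gluing}(c). We verify the hypotheses of Theorem~\ref{normal} with $\Delta=zb_0$.

The map $\varphi_\Delta$ is surjective, since $\xi=\varphi(x)/z$. In $B_\Delta$ the element $\beta$ is a unit multiple of $\xi^n$, and $\beta\xi^n=0$. Hence there is a polynomial $g\in S_\Delta[x]$ of degree less than $n$ with $\varphi(x^n-yg)=0$. The induced surjection $P_\Delta/(x^n-yg)\to B_\Delta$ is an isomorphism, as both sides are free of rank $2n$. Now Lemma~\ref{gluing}(a) gives
\[
T_\Delta=A_\Delta=S_\Delta[y,x]/\bigl(y^2,\ f\cdot(x^n-yg)\bigr),
\]
which is triangular.

Let $\p$ be one of the primes $(z)$, $(b_0)$, $(0)$, and write $K=k(\p)$. The images of $\sigma$ and $\gamma\sigma$ in $K$ are nonzero and distinct. In particular $\varphi(f)$ is a unit in $B\otimes_SK$, and Lemma~\ref{gluing}(d) yields
\begin{equation}\label{fiber}
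T\otimes_SK\simeq K[y]/(y^2)\times K[y]/(y^2)\times K[\xi]/(\xi^{2n}).
\end{equation}
This algebra is generated by the element $(1+y,\gamma+y,\xi)$. Hence Theorem~\ref{normal} applies.

Finally, $T/A$ is a torsion $S$-module. For $\p=(0)$ we therefore have $G\otimes_SK\simeq T\otimes_SK$. Thus the localizations of $G$ at its minimal primes of dimension $d$ are the three factors in \eqref{fiber}.
\end{proof}

It remains to compute the depth.

\begin{proof}[Proof of Theorem~\ref{main}]
Set $n=d-t-1\geq1$. Let $z,b_0,\ldots,b_{n-1}$ be $n+1$ of the $d$ variables of $S$, and let $R$ be the ring provided by Proposition~\ref{realized}. By Corollary~\ref{invariants}(b) and Lemma~\ref{gluing}(a), it suffices to prove that $B/C$ is a nonzero module of depth $t$. This module is extended from $k[z,b_0,\ldots,b_{n-1}]$, so we may assume that $t=0$. We show that
\[
w=z^{2n-2}\xi^{2n-1}
\]
gives a nonzero element in the socle of $B/C$.

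The $S$-module $C$ is generated by the elements $(z\xi)^j$ and $(z\xi)^j\beta$ for $j\geq0$. Setting all $b_i$ equal to zero maps $C$ onto $\bigoplus_{j<2n} k[z]\,z^j\xi^j$, which does not contain $w$. Therefore $w\notin C$.

Clearly $zw=(z\xi)^{2n-1}\in C$. For $0\leq i\leq n-1$ we have
\[
z^{2n-2}\xi^{n-1-i}\beta=b_iw+\sum_{j=0}^{i-1}b_j\,z^{2n-2}\xi^{2n-1-i+j}.
\]
The left hand side is a multiple of $(z\xi)^{n-1-i}\beta$, so it lies in $C$. In each term of the sum the exponent of $\xi$ is at most $2n-2$, so these terms lie in $C$ too. Thus $b_iw\in C$, and we conclude that $\n w\subset C$.
\end{proof}

\section{Applications}

In this section we draw further consequences from the construction. We begin with reduction numbers.

\begin{theorem}\label{rednumbers}
Let $k$ be an infinite perfect field and $n\geq1$. There is a two-dimensional normal local domain $(R,\m)$, essentially of finite type over $k$ and with $e=h+3=2n+4$, whose maximal ideal has minimal reductions $J$ and $J'$ with
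\[
r_J(\m)=2n+1\qquad\text{and}\qquad r_{J'}(\m)=n+2 .
\]
\end{theorem}

\begin{proof}
We apply Proposition~\ref{realized} with $S=k[z,b_0]$ and $b_1=\cdots=b_{n-1}=0$, and compute reduction numbers by Corollary~\ref{invariants}(c).

The $S$-module $C$ is generated by the $(z\xi)^j$ with $j\leq 2n-1$ and the $(z\xi)^j\beta$ with $j\leq n-1$. Setting $b_0=0$ shows that $(z\xi)^{2n-1}\notin\n C$. Since $A=F\oplus C(-2)$, the top degree of $A/\n A$ is $2n+1$. This gives $J$.

Now choose $\alpha\in k\setminus\{0,1,\gamma^{-1}\}$ and let $\ell$ be the sequence $z,\ b_0-\alpha x$. Modulo $\ell$ the form $f$ is a nonzero multiple of $x^2$. As $z^ny-b_0x^n$ and $x^ny$ lie in $\ker\varphi$, Lemma~\ref{gluing}(a) shows that $A/\ell A$ is a quotient of
\[
k[x,y]/(y^2,\ x^{n+3},\ x^{n+2}y).
\]
Hence its top degree $r$ is at most $n+2$, and its length is at most $2r+1$. On the other hand, this length is at least the multiplicity of $A$, which is $\rank_SA=2n+4$. Therefore $r=n+2$.
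\end{proof}

Tangent cones of Gorenstein rings with $e\leq h+3$ are Cohen--Macaulay \cite{S2,S3}. Nevertheless the Gorenstein property does not restore a bound in terms of $e-h$:

\begin{corollary}\label{gorenstein}
For every $d\geq2$ there is a Gorenstein local ring of dimension $d$ with $e=h+6$ whose tangent cone has depth zero.
\end{corollary}

\begin{proof}
Let $T$ be the graded algebra used in the proof of Theorem~\ref{main} for $t=0$, so that $n=d-1$. Let $(R,\m)$ be its localization at $T_{\geq1}$. The socle of $T/\n T$ is its component of degree two, because $x^2$ and $xy$ are linearly independent there. Hence the canonical module $\omega$ of $R$ has $2n+1$ minimal generators.

The Gorenstein ring $R\ltimes\omega$ therefore has embedding codimension $4n+2$ and multiplicity $4n+8$. The $i$th power of its maximal ideal is $\m^i\oplus\m^{i-1}\omega$. Thus its tangent cone is a finite $\gr_\m(R)$-module that has $\gr_\m(R)$ as a direct summand, and so it has depth zero.
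\end{proof}

If we bound the reduction number instead of $e-h$, then any linearly presented module can be prescribed:

\begin{theorem}\label{universal}
Let $\Phi\colon S(-1)^c\to S^s$ be any matrix of linear forms, with image $L$ and cokernel $Q$. There is a Cohen--Macaulay local ring $(R,\m)$ of dimension $d$ and multiplicity $2c+s+3$, with a minimal reduction $J$ of $\m$, such that $\m^4=J\m^3$ and
\[
\gr_\m(R)\simeq Q(-1)\oplus L(-2)\oplus S\oplus S(-1)^{c+1}\oplus S(-2)^{c+1}
\]
as graded modules over $\F(J)\simeq S$.
\end{theorem}

\begin{proof}
Let $E=k\ltimes k^s$, so that $B=S\ltimes S^s$. Define $\varphi$ by sending $x$ to zero and $y_i$ to the $i$th column of $\Phi$. Then $C=S\oplus L$ and $B/C=Q$. Let $R$ be the localization of $T(\varphi,x^2)$ at its homogeneous maximal ideal, and let $J=\n R$. Lemma~\ref{gluing} gives the multiplicity and the decomposition. The latter shows that $\gr_\m(R)$ is generated over $S$ in degrees at most three, hence $r_J(\m)\leq3$.
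\end{proof}

\begin{remark}
High truncations of a finitely generated graded $S$-module have linear resolutions \cite{EG}. Hence, up to a twist, every coherent sheaf on $\mathbb P^{d-1}$ is a direct summand of the sheaf associated to $\gr_\m(R)$, for some Cohen--Macaulay ring with $r_J(\m)\leq3$. For $r_J(\m)\leq2$ only sums of line bundles occur, by Theorem~\ref{known}(a).
\end{remark}

\section{Examples}

In this section we write out the smallest of our counterexamples and indicate the range of the results. By Lemma~\ref{gluing}, the numbers $e$, $h$ and $\depth G$ do not depend on $f$. If normality is not required we may therefore take $f=x^2$.

The first example shows directly that $e=h+3$ does not imply $\depth G\geq d-2$.

\begin{example}
Take $n=2$, $S=k[z,b_0,b_1]$ and $f=x^2$ in \eqref{family}, and write $u_i=\xi^i\eps$. Then $T$ is the quotient of $S[x,y,u_1,u_2,u_3]$ by $(u_1,u_2,u_3)^2$ and the elements
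\begin{gather*}
y^2,\qquad x^3-zu_1,\qquad xu_1-zu_2,\qquad xu_2-zu_3,\qquad xu_3,\\
x^2y-b_0u_2-b_1u_3,\qquad yu_1-b_0u_3,\qquad yu_2,\qquad yu_3 .
\end{gather*}
Indeed, these relations hold in $T$, and they reduce every monomial to the $S$-span of the basis $1,x,y,xy,x^2,u_1,u_2,u_3$. The localization $(R,\m)$ of $T$ at the origin is Cohen--Macaulay with $d=3$, $h=5$ and $e=8$.

By \eqref{powers} and the proof of Theorem~\ref{main}, the element $v=z^2u_3$ lies in $\m^3$ but not in $\m^4$. It is annihilated by $x$, $y$ and the $u_i$, and
\[
zv=x^5,\qquad b_0v=zx^3y,\qquad b_1v=z^2x^2y-b_0x^4 .
\]
Thus $\m v\subset\m^5$, and the leading form of $v$ is a socle element of $G$.
\end{example}

The next example shows that every larger value of $e-h$ behaves in the same way.

\begin{example}
Let $c\geq1$ and $0\leq t\leq d-2$. Extend the map $\varphi$ in the proof of Theorem~\ref{main} by $\varphi(y_2)=\cdots=\varphi(y_c)=0$. This does not change $B/C$. Hence the localization of $T(\varphi,x^2)$ is a Cohen--Macaulay ring of dimension $d$ with $e=h+c+2$ and $\depth G=t$.
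\end{example}

Our method does not control the singular locus beyond codimension one. We do not know whether the rings in Theorem~\ref{main} can be taken to be isolated singularities when $d\geq3$, or to have generically reduced tangent cones. Nor do we know whether the rings in Corollary~\ref{gorenstein} and Theorem~\ref{universal} can be taken to be normal.

\end{document}
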